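# A short proof that Schubert varieties have Koszul coordinate rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Bögvad's theorems on Koszul algebras and linear resolutions, for Schubert varieties and for varieties with compatibly split partial diagonals. The resolution is written down directly, and the required Frobenius splitting of $(G/P)^n$ is one entry of a product of $n$ matrices. His assertion about all nonsingular toric varieties is an open problem and is not proved here.

## 1. Introduction

We work over an algebraically closed field $k$, and closed subsets carry their reduced structure. For a line bundle $\mathcal L$ on a connected projective algebraic set $X$, put
$$R(X,\mathcal L)=\bigoplus_{d\ge 0}\Gamma(X,\mathcal L^d),\qquad R(\emptyset,\mathcal L)=k.$$
Ramanathan [R] showed that for Schubert varieties these rings have quadratic relations. Theorems 2 and 3 of Bögvad's paper [B1] extend this to all syzygies, as follows (see Definition 2.1 for the terminology).

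**Theorem 1.** *Let $G$ be a reductive group, $P$ a parabolic subgroup and $\mathcal L$ an effective line bundle on $G/P$. Then $R(X,\mathcal L)$ is Koszul for every Schubert variety $X\subset G/P$.*

**Theorem 2.** *In the same situation, the restriction $R(X,\mathcal L)\to R(Y,\mathcal L)$ is 1-linear for every Schubert variety $Y\subset X$.*

Both hold in every characteristic. They rest on a general criterion, Theorem 4 of [B1]. Given $Y\subset X$, consider the following subsets of $X^n$:
$$D_0=Y\times X^{n-1},\qquad D_i=\{x_i=x_{i+1}\}\quad(1\le i<n).$$

**Theorem 3.** *Let $\operatorname{char}k=p>0$, let $\mathcal L$ be ample on a proper variety $X$, and let $Y\subset X$ be closed, and connected or empty. Suppose that each $X^n$ has a Frobenius splitting compatible with $D_0,\dots,D_{n-1}$. Then $R(X,\mathcal L)\to R(Y,\mathcal L)$ is 1-linear.*

For nonempty $Y$, [B1] assumes instead a splitting of $Y\times X^n$ compatible with its $n$ partial diagonals. The direct image of that splitting on $X^n$ is compatible with their images $D_0,\dots,D_{n-1}$, so his hypothesis implies ours. Our hypotheses on $\mathcal L$ are the ones used in his proofs (see the final remark).

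Theorem 1 of [B1] asserts the Koszul property for ample line bundles on all nonsingular proper toric varieties. **We do not prove this.** Its derivation there depends on an argument in [B2] that is known to fail [P, §1]. The assertion would imply Oda's conjecture, which remains open [HH]. Theorem 3 does cover the toric varieties that have the required splittings, but the Hirzebruch surface $F_3$ is not among them [P].

The Schubert case was also treated by Inamdar and Mehta [IM] and by Bezrukavnikov [Be]; see [BK] for a textbook account. The shortest proof I know is that of [Be], which has two halves. The first obtains a splitting of $(G/P)^n$ from an anticanonical divisor by duality, and checks it using the work of Mehta and Ramanathan [MR] on Bott–Samelson varieties. The second proves reducedness and cohomology vanishing for all unions and intersections of the $D_i$. It then invokes the characterization of Koszul algebras and modules by distributive lattices, and a spectral sequence.

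We replace the first half by the formula
$$\varphi_n(f_1\otimes\dots\otimes f_n)(x_1,\dots,x_n)=\big[A(f_1)(x_1)\cdots A(f_n)(x_n)\big]_{11},\tag{1}$$
where $A(f)$ is the matrix of multiplication by $f$ in a basis supplied by the Steinberg module. Compatibility with the diagonals is then just the identity $A(f)A(g)=A(fg)$. We replace the second half by one short exact sequence, which exhibits all the syzygies. The substantial results quoted are Serre's vanishing theorem and Steinberg's theorem on his module. In characteristic $p$, the only property of Schubert varieties used is their stability under a Borel subgroup.

Several ingredients are borrowed. The basis in 4.2 is due to Andersen [A] and Haboush [H]. Kaneda [K] already split Schubert varieties by representation theory, without Bott–Samelson varieties; see also [MV]. Lemma 2.3 is a form of the basic argument of [MR]. The union of the partial diagonals appears in the vanishing criterion [IM, 1.9], and iterated kernels appear in a lemma of Lazarsfeld [Pa, Lemma 1]. I have not found formula (1) in the literature.

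## 2.1. Linear resolutions

Algebras are commutative and nonnegatively graded, with $R_0=k$ and $R^+=\bigoplus_{d>0}R_d$. Modules are nonnegatively graded.

**Definition 2.1.** An $R$-module $M$ is *linear* if it has a graded free resolution whose $i$-th term is generated in degree $i$. Equivalently, $\operatorname{Tor}^R_i(M,k)$ is concentrated in degree $i$ for every $i$. A homomorphism $R\to S$ is *1-linear* if $S$ is a linear $R$-module; such a map is surjective. The algebra $R$ is *Koszul* if $R\to k$ is 1-linear.

The next lemma is known. For $M=k$ it appears in [Be], where it is credited to Positselski.

**Lemma 2.2.** *Let $C\to R$ be 1-linear. An $R$-module $M$ that is linear over $C$ is linear over $R$.*

*Proof.* Since $M$ is generated by $M_0$, there is an exact sequence of $R$-modules
$$0\to M'\to M_0\otimes R\to M\to 0.$$
The module $M'$ lives in degrees $\ge1$, so $\operatorname{Tor}_i^C(M',k)$ lives in degrees $\ge i+1$. The exact sequence
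$$\operatorname{Tor}^C_{i+1}(M,k)\to\operatorname{Tor}^C_i(M',k)\to M_0\otimes\operatorname{Tor}^C_i(R,k)$$
shows that it also lives in degrees $\le i+1$. Hence the shifted module $M'(1)$ is again linear over $C$. Repeating the construction gives a linear resolution of $M$ over $R$. ∎

## 2.2. Sections on a split variety

From here to the end of Section 4, $k$ has characteristic $p>0$. A *Frobenius splitting* of a variety $V$ is an additive map of sheaves $\varphi:\mathcal O_V\to\mathcal O_V$ with
$$\varphi(g^pf)=g\varphi(f),\qquad \varphi(1)=1.$$
It is *compatible* with a closed subset $Z$ if $\varphi(\mathcal I_Z)\subset\mathcal I_Z$. Compatibility passes to finite unions, because $\mathcal I_{Z\cup W}=\mathcal I_Z\cap\mathcal I_W$.

Let $\mathcal M$ be a line bundle and $q=p^r$. The rule $fm^q\mapsto\varphi^r(f)m$ is independent of the local generator $m$ of $\mathcal M$. It defines a map $\varphi^r:\mathcal M^q\to\mathcal M$ that sends $s^q$ to $s$. On a compatible subset this induces a map with the same property, commuting with restriction.

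**Lemma 2.3.** *Let $V$ be projective, with a splitting compatible with both $Z$ and $W$, and let $\mathcal M$ be ample. If $s\in\Gamma(W,\mathcal M)$ vanishes at the points of $Z\cap W$, then $s$ extends to a section on $V$ that vanishes on $Z$.*

*Proof.* Let $\mathcal J$ be the image of $\mathcal I_Z\to\mathcal O_W$, and take $q=p^r$ large. By the Nullstellensatz, $s^q$ is a section of $\mathcal J\otimes\mathcal M^q$. By Serre's theorem it lifts to a section $t$ of $\mathcal I_Z\otimes\mathcal M^q$. Then $\varphi^r(t)$ vanishes on $Z$, and its restriction to $W$ is $\varphi^r(s^q)=s$. ∎

## 3. The syzygies of a restriction map

We prove Theorem 3. Write $R=R(X,\mathcal L)$ and $S=R(Y,\mathcal L)$. Lemma 2.3, with $V=X$, $Z=\emptyset$ and $W=Y$, shows that $R\to S$ is surjective.

For $n\ge1$ put $E_n=D_0\cup\dots\cup D_{n-1}\subset X^n$. The Künneth formula gives
$$R_1^{\otimes(n-1)}\otimes R^+=\bigoplus_{d\ge1}\Gamma\big(X^n,\mathcal L^{\boxtimes(n-1)}\boxtimes\mathcal L^d\big).$$
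This is an $R$-module through the last factor, and we grade it by the total degree $n-1+d$. Let $J^{(n)}$ be the graded submodule of sections vanishing on $E_n$. It lives in degrees $\ge n$; let $K^{(n)}\subset R_1^{\otimes n}$ be its part of degree $n$. In particular $J^{(1)}=\ker(R\to S)$.

We claim that multiplication gives an exact sequence
$$0\to J^{(n+1)}\to K^{(n)}\otimes R\to J^{(n)}\to0.\tag{2}$$
In degree $n$ this is clear. In degree $n+d$ with $d\ge1$, take
$$V=X^{n+1},\qquad Z=E_n\times X,\qquad W=D_n,\qquad \mathcal M=\mathcal L^{\boxtimes n}\boxtimes\mathcal L^d.$$
By Künneth, $K^{(n)}\otimes R_d$ is the space of sections of $\mathcal M$ vanishing on $Z$. Identify $W$ with $X^n$ by forgetting the last coordinate. Then the set $Z\cap W$ becomes $E_n$, and restriction to $W$ becomes the multiplication map
$$K^{(n)}\otimes R_d\to J^{(n)}_{n+d}.$$
This map is onto by Lemma 2.3. Its kernel consists of the sections vanishing on $Z\cup W=E_{n+1}$, which proves (2).

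Splicing the sequences (2) gives the linear resolution
$$\cdots\to K^{(2)}\otimes R\to K^{(1)}\otimes R\to R\to S\to0.\qquad ∎$$

## 4.1. A criterion for the partial diagonals to be split

All the splittings required in Theorem 3 can be obtained from one structure on $X$ itself.

**Theorem 4.** *Let $Y$ be a closed subset of a variety $X$. Suppose that for some $N\ge1$ there is a homomorphism of sheaves of rings $A:\mathcal O_X\to\operatorname{Mat}_N(\mathcal O_X)$ such that*

*i) $A(f^p)$ is $f$ times the identity matrix;*

*ii) if $f$ vanishes on $Y$, so does the first row of $A(f)$.*

*Then (1) defines a splitting of $X^n$ compatible with $D_0,\dots,D_{n-1}$.*

*Proof.* Work on a product $U_1\times\dots\times U_n$ of affine open sets. The right side of (1) is additive in each $f_i$. By i), replacing $f_i$ by $g^pf_i$ multiplies it by $g(x_i)$. In particular, a constant $c$ may be moved from one factor to another, since it contributes $c^{1/p}$ in either place. So (1) defines an additive map on $\mathcal O(U_1)\otimes_k\dots\otimes_k\mathcal O(U_n)$, with $\varphi_n(1)=1$.

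The identity $\varphi_n(g^pf)=g\varphi_n(f)$ holds for pure tensors $g$, and hence for all $g$ by additivity. Such a map extends uniquely to the structure sheaf of the chart. Since $A$ commutes with restriction, these extensions glue.

The ideal of $D_0$ is spanned by the tensors with $f_1\in\mathcal I_Y$. For these, (1) vanishes on $D_0$ by ii).

For $i\ge1$, cover $D_i\cong X^{n-1}$ by charts with $U_i=U_{i+1}$. The identity $A(f_i)A(f_{i+1})=A(f_if_{i+1})$ says that
$$\varphi_n(f)|_{D_i}=\varphi_{n-1}(f|_{D_i}).$$
Thus $\varphi_n(f)$ vanishes on $D_i$ whenever $f$ does. ∎

## 4.2. The Steinberg module

We may take $G$ semisimple and simply connected without changing $G/P$ or its Schubert varieties. Let $B\subset P$ be a Borel subgroup. Write $\mathfrak g$ for the Lie algebra of $G$, $\mathfrak u$ for that of the unipotent radical of $B$, and $\rho$ for half the sum of the positive roots.

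Let $\mathcal E$ be the ample $G$-linearized line bundle on $G/B$ whose space of sections $\mathrm{St}$ has highest weight $(p-1)\rho$. We use Steinberg's theorem [J, II.3.15–3.19]:

> *$\mathrm{St}$ is an irreducible $\mathfrak g$-module of dimension $N=p^{\dim G/B}$.*

**Lemma 4.1.** *On $G/P$ there is a homomorphism $A$ satisfying i), and satisfying ii) for every $B$-stable closed subset $Y$.*

*Proof.* The projection $\pi:G/B\to G/P$ has $\pi_*\mathcal O=\mathcal O$ and $\pi_*\mathcal I_{\pi^{-1}Y}=\mathcal I_Y$. So it suffices to construct $A$ on $G/B$ and take its direct image.

*A basis.* Let $e_1\in\mathrm{St}$ be an eigenvector of a Borel subgroup opposite to $B$. By irreducibility and the Poincaré–Birkhoff–Witt theorem, $e_1$ generates $\mathrm{St}$ under $\mathfrak u$. As $\mathfrak u$ acts nilpotently, $H=\mathfrak u\,\mathrm{St}$ is a hyperplane complementary to $e_1$. Choose a basis $e_2,\dots,e_N$ of $H$.

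Every proper $\mathfrak u$-submodule lies in $H$. Indeed, a submodule $H'\not\subset H$ satisfies
$$\mathrm{St}=H'+\mathfrak u\,\mathrm{St}=H'+\mathfrak u^2\,\mathrm{St}=\dots=H'.$$

*The matrices.* For a point $x$, let $\mathfrak m_x^{[p]}$ be the ideal generated by the $p$-th powers of the elements of $\mathfrak m_x$. Consider
$$\epsilon_x:\mathrm{St}\to\mathcal E_x/\mathfrak m_x^{[p]}\mathcal E_x.$$
The algebra $\mathfrak g$ acts on local sections of $\mathcal E$ according to the Leibniz rule, and derivations kill $p$-th powers. So $\epsilon_x$ is a map of $\mathfrak g$-modules. It is nonzero, because by homogeneity $\mathrm{St}$ has no base point. Its target has dimension $N$, because $G/B$ is smooth. By Steinberg's theorem it is therefore bijective.

The target is the fibre at $x$ of the vector bundle $F_*\mathcal E$, where $F$ is the absolute Frobenius map. Hence the $e_i$ form a frame of that bundle. In other words, each local section of $\mathcal E$ is uniquely of the form $\sum a_i^pe_i$, with regular functions $a_i$. Define $A(f)=(a_{ij})$ by
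$$fe_j=\sum_i a_{ij}^{\,p}\,e_i.$$
This is the matrix of multiplication by $f$ on $F_*\mathcal E$, so $A$ is a ring homomorphism satisfying i).

*Condition ii).* Let $y\in Y$. Since $Y$ is $B$-stable, $\mathfrak u$ preserves $\mathcal I_Y\mathcal E$. The image of this sheaf in $\mathcal E_y/\mathfrak m_y^{[p]}\mathcal E_y\cong\mathrm{St}$ is thus a $\mathfrak u$-submodule. It is proper because $\mathcal I_{Y,y}\subset\mathfrak m_y$, and so it lies in $H$. For $f\in\mathcal I_Y$, the image of $fe_j$ is $\sum_i a_{ij}(y)^pe_i$. Therefore $a_{1j}(y)=0$ for all $j$. ∎

## 5. Proofs of Theorems 1 and 2

We show that $R(X,\mathcal L)\to R(Y,\mathcal L)$ is 1-linear for any $B$-stable closed subsets $Y\subset X$ of $G/P$ with $X\ne\emptyset$. This contains Theorem 2, and Theorem 1 is the case $Y=\emptyset$. Nonempty $B$-stable closed subsets are connected, since each component contains the unique $B$-fixed point.

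**Ample bundles in characteristic $p$.** Put $C=R(G/P,\mathcal L)$. By Lemma 4.1 and Theorems 4 and 3, both $R(X,\mathcal L)$ and $R(Y,\mathcal L)$ are linear over $C$. Lemma 2.2 gives the assertion.

What remains are two standard reductions.

**Effective bundles in characteristic $p$.** An effective $\mathcal L$ is the pullback of an ample $\mathcal L'$ under a projection $\tau:G/P\to G/Q$, for a parabolic $Q\supset P$. Restriction to $X$ factors as
$$R(G/P,\mathcal L)=R(G/Q,\mathcal L')\to R(\tau X,\mathcal L')\hookrightarrow R(X,\mathcal L).$$
If the composite is onto, then $R(X,\mathcal L)=R(\tau X,\mathcal L')$. The same applies to $Y$, and we are back in the ample case.

We prove surjectivity by the argument of [RR]. Passing to the inverse image of $X$, we may assume $P=B$. Define $\psi:\mathcal E\to\mathcal O$ by $\psi(\sum a_i^pe_i)=a_1$. By ii), it sends $\mathcal I_X\mathcal E$ into $\mathcal I_X$. For each line bundle $\mathcal M$ it therefore induces maps $\mathcal M^p\otimes\mathcal E\to\mathcal M$ on $G/B$ and on $X$. These commute with restriction and send $s^pe_1$ to $s$. So all sections of $\mathcal M$ extend from $X$, provided that all sections of $\mathcal M^p\otimes\mathcal E$ do.

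Start with $\mathcal M=\mathcal L^d$ and repeat this $r$ times. We reach the bundle
$$\mathcal M\otimes(\mathcal M^{p-1}\otimes\mathcal E)^{1+p+\dots+p^{r-1}}.$$
Since $\mathcal M^{p-1}\otimes\mathcal E$ is ample, sections of this bundle extend for large $r$ by Serre's theorem.

**Characteristic zero.** The objects $G/P$, $B$ and $\mathcal L$ are defined over $\mathbf Z$, and $X$ and $Y$ are defined over $\mathbf Q$. Their closures in $(G/P)_{\mathbf Z}$ are flat and $B$-stable, with reduced geometric fibres at all but finitely many primes. Let $R$ and $S$ be the section rings of these closures, with $S=\mathbf Z$ if $Y=\emptyset$.

Fix $j$. The degree $j$ part of the bar complex $S\otimes(R^+)^{\otimes\bullet}$ is a finite complex of finitely generated free abelian groups. It involves only the $R_d$ and $S_d$ with $d\le j$. Their formation commutes with base change to $k$, and to $\overline{\mathbf F}_p$ for all large $p$. Over each of these fields, the complex therefore computes the degree $j$ part of the Tor groups of Definition 2.1.

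For large $p$, we have shown that its homology over $\overline{\mathbf F}_p$ vanishes outside homological degree $j$. Ranks of integer matrices can only drop modulo $p$, so the same holds over $k$. ∎

**Remark.** Some hypotheses on $\mathcal L$ are explicit only in the proofs of [B1], and they cannot be omitted. Theorem 3 fails for $\mathcal O(-1)$ on $\mathbf P^1$, with $Y$ a point. In Theorem 2, effectivity on $X$ alone is not enough: take the Schubert surface $X=F_1\subset SL_3/B$, the bundle of its $(-1)$-curve, and for $Y$ the $B$-fixed point. In both examples the restriction map is not surjective.
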